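# Bi-presymplectic chains and Stäckel separability near a Liouville torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bi-presymplectic chains of arbitrary co-rank are studied in a neighbourhood of a whole Liouville torus. Błaszak proved that every Stäckel system has a bi-inverse-Hamiltonian representation. The converse is proved here for real-analytic systems, with no assumption of d-compatibility or genericity. For given lengths of the chains, four properties are shown to be equivalent: existence of a bi-inverse-Hamiltonian representation, existence of a Gel'fand–Zakharevich extension, Stäckel separability, and a block Hankel form of the Hessians of the actions. For a given chain, the two obstructions to d-compatibility with distinct real eigenvalues are found. It is also proved that every analytic Gel'fand–Zakharevich pencil is reducible near each of its Liouville tori. In particular, every analytic integrable system is a generalized Stäckel system near any Liouville torus.

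## 1 Introduction

A Liouville integrable system is solved by the Hamilton–Jacobi method once one has canonical variables and $n$ separation relations, each containing the integrals of motion and a single conjugate pair [1]. When the relations are affine in the integrals, one speaks of a (generalized) Stäckel system.

One geometric source of such variables is the theory of Gel'fand–Zakharevich (GZ) bi-Hamiltonian systems [2]. Falqui and Pedroni [3] showed that a GZ system separates if its Poisson pencil can be projected, along a transversal foliation, to a semisimple pencil on a symplectic leaf. The existence of this foliation is a hypothesis of their theory. In the opposite direction, Błaszak [4] constructed a GZ extension of every Stäckel system.

A dual theory, based on pairs of closed two-forms, was built in [5] for co-rank one and in [6] for any co-rank. According to [6], every Stäckel system is represented by bi-inverse-Hamiltonian chains. Also, an integrable bi-presymplectic chain is separable provided that its two forms are d-compatible and the resulting recursion operator is generic. These two assumptions refer to an auxiliary Poisson tensor, which has to be found first.

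It is natural to ask whether these assumptions are needed, and whether the representations of [4, 6] characterize Stäckel systems. Near a regular point the second question is empty, since all integrable systems with $n$ degrees of freedom are locally equivalent. It has content near a whole Liouville torus, where the actions are invariants of the system. For nondegenerate Poisson pairs the existence problem near a torus was studied by Brouzet [7] and Fernandes [8], and invariant structures near a torus were described by Bogoyavlenskij [9]. The results on Kronecker pencils in [2, 10, 11] are local.

We prove the following for real-analytic data near a Liouville torus, in arbitrary co-rank.

1. A system has a bi-inverse-Hamiltonian representation with chains of lengths $n_1,\dots,n_r$ if and only if it is a Stäckel system of the corresponding type. The same holds for GZ extensions. These properties are equivalent to linear equations for the actions (Theorem 13).
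2. A given representation is d-compatible, with distinct real eigenvalues, if and only if a tensor $K$ vanishes and an averaged matrix $\bar G$ has distinct real eigenvalues. Both are computed directly from the chain (Theorem 10).
3. Every GZ pencil admits the projection required in [3] (Theorem 12). The lack of such a theorem is pointed out in the introduction of [6].

The proofs write each action as a period of a separated differential. Integral formulas of this kind for ultrahyperbolic equations go back to John [12]. To obtain affine relations for $r\ge2$, we integrate over a smooth lacunary curve. The idea behind this curve comes from the smooth non-pluripolar curve of Diederich and Fornæss [13]. The estimates that we need are proved below.

Section 2 fixes the definitions. Section 3 introduces $K$ and $\bar G$, and Section 4 gives the integral representation of the actions. Presymplectic and Poisson pencils are treated in Sections 5 and 6, and Stäckel systems are characterized in Section 7. The examples of Section 8 show that both obstructions occur and that analyticity cannot be dropped.

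All objects are real, and are of class $C^\infty$ unless called analytic. Neighbourhoods of the torus are shrunk whenever necessary. Our results are existence theorems, and we make no claim that the separation relations are polynomial in momenta.

## 2 Preliminaries

We use the conventions of [6]. Thus $\Omega X=\Omega(\cdot,X)$ and $\{f,g\}=\langle df,\Pi\,dg\rangle$, and the inverse of $\omega_0=\sum dp_a\wedge dq_a$ is $\pi_0=\sum\partial_{q_a}\wedge\partial_{p_a}$.

A Poisson tensor $\Pi_0$ and a closed two-form $\Omega_0$ are *dual* if $\ker\Omega_0$ is complementary to the symplectic leaves of $\Pi_0$ and the two tensors are mutually inverse on each leaf. For such a pair:

- a closed form $\Omega_1$ is *d-compatible* with $\Omega_0$ with respect to $\Pi_0$ if $\Pi_0\Omega_1\Pi_0$ is Poisson;
- a Poisson tensor $\Pi_1$ is *d-compatible* with $\Pi_0$ with respect to $\Omega_0$ if $\Omega_0\Pi_1\Omega_0$ is closed.

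On a symplectic manifold, if $\omega_1$ is closed and $\pi_0\omega_1\pi_0$ is Poisson, then the recursion operator $N=\pi_0\omega_1$ has zero Nijenhuis torsion [3, 6].

A *type* is a sequence $\nu=(n_1,\dots,n_r)$ of positive integers with sum $n$. Let $\hat A\supset A\supset A'$ be the sets of pairs $\alpha=(k,i)$ with $1\le k\le r$, $i\le n_k$ and, respectively, $i\ge0$, $i\ge1$, $i\ge2$. We write
$$
\alpha^-=(k,i-1),\qquad k(\alpha)=k,\qquad |\alpha|=n_k-i .
$$
For variables $h_\alpha=h_i^{(k)}$, $\alpha\in A$, put $\partial_\alpha=\partial/\partial h_\alpha$ and
$$
h^{(k)}(\lambda)=\sum_{i=1}^{n_k}h_i^{(k)}\lambda^{n_k-i},\qquad h(\lambda)=\big(h^{(1)}(\lambda),\dots,h^{(r)}(\lambda)\big).
$$

A *system* consists of independent functions $h_\alpha$, $\alpha\in A$, in involution on a symplectic manifold $(M,\omega_0)$ of dimension $2n$. We put $x_\alpha=\pi_0dh_\alpha$. A *Liouville torus* $T$ is a compact component of a level set, which we take to be $h=0$.

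By the Arnold–Liouville theorem we may assume that $M$ is fibred by tori over a box $B\ni0$. The flows of the $x_\alpha$, started on a Lagrangian section, give coordinates $(h,y)$ on the universal cover $B\times\mathbb R^n$, in which
$$
\omega_0=\sum_{\alpha\in A}dh_\alpha\wedge dy_\alpha,\qquad x_\alpha=\partial/\partial y_\alpha .
$$
The deck transformations are $y\mapsto y+\nabla I(h)$, where $I$ runs through the group of *actions*, normalized by $I(0)=0$. The map $I\mapsto\nabla I(0)$ identifies this group with a lattice $\Lambda\subset\mathbb R^n$. For an analytic system all these objects may be taken analytic.

**Definition 1.** A *bi-inverse-Hamiltonian representation of type $\nu$* consists of a closed two-form $\Omega_1$ and vector fields $Y_\alpha$, $\alpha\in\hat A$, on $M\times\mathbb R^r$, such that $Y_0^{(k)}=\partial/\partial c_k$ and
$$
\Omega_0Y_\alpha=dh_\alpha=\Omega_1Y_{\alpha^-}\quad(\alpha\in A),\qquad \Omega_1Y^{(k)}_{n_k}=0 .\tag{2.1}
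$$
Here $c_k$ are the coordinates on $\mathbb R^r$ and $\Omega_0$ is the pull-back of $\omega_0$. No d-compatibility is required.

**Definition 2.** A *GZ system of type $\nu$* consists of compatible Poisson tensors $\Pi_0,\Pi_1$ of rank $2n$ on a manifold of dimension $2n+r$, and independent functions $H_\alpha$, $\alpha\in\hat A$, such that
$$
\Pi_0dH_0^{(k)}=0,\qquad \Pi_0dH_\alpha=\Pi_1dH_{\alpha^-}\quad(\alpha\in A),\qquad \Pi_1dH_{n_k}^{(k)}=0 .\tag{2.2}
$$
It is a *GZ extension* of its restriction to the symplectic leaf $H_0^{(1)}=\dots=H_0^{(r)}=0$ of $\Pi_0$.

**Definition 3.** A system is *separable of type $\nu$* near $T$ if there are maps $\xi_a=(q_a,p_a)$, $a=1,\dots,n$, from $M$ to a plane or a cylinder, and functions $\lambda_a(\xi_a)$ and $\Phi_a(\xi_a,u)$, $u\in\mathbb R^r$, such that
$$
\omega_0=\sum_a dp_a\wedge dq_a,\qquad \Phi_a\big(\xi_a,h(\lambda_a)\big)=0,\tag{2.3}
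$$
and the matrix $S_{a\alpha}=\lambda_a^{|\alpha|}\,\partial\Phi_a/\partial u_{k(\alpha)}$ is invertible on $M$. It is a *Stäckel system of type $\nu$* if the relations have the form
$$
\sum_{k=1}^r\varphi_a^k(\xi_a)\,h^{(k)}(\lambda_a)=\psi_a(\xi_a).\tag{2.4}
$$

The relations used in [4, 6] are (2.4) with $\lambda_a=q_a$. Below, $q_a\in S^1=\mathbb R/\mathbb Z$ will be an angle and
$$
\lambda_a=e_a+\epsilon\cos2\pi q_a ,\tag{2.5}
$$
as for elliptic coordinates. Where $\sin2\pi q_a\neq0$, the canonical change $\mu_a=p_a/\lambda_a'(q_a)$ returns us locally to the variables $(\lambda,\mu)$ of [4, 6].

Finally, we call a function $I(h)$ *Hankel* if
$$
D_{\alpha\beta}I=0\quad(\alpha,\beta\in A'),\qquad D_{\alpha\beta}=\partial_\alpha\partial_{\beta^-}-\partial_\beta\partial_{\alpha^-}.\tag{2.6}
$$
This means that, for fixed $k$ and $l$, the derivative $\partial^2I/\partial h_i^{(k)}\partial h_j^{(l)}$ depends only on $i+j$.

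## 3 Bi-presymplectic chains near a torus

Consider a representation (2.1). The form $\Omega_1-\sum dh_1^{(k)}\wedge dc_k$ is closed and annihilates every $\partial/\partial c_k$. Hence
$$
\Omega_1=\omega_1+\sum_kdh_1^{(k)}\wedge dc_k\tag{3.1}
$$
with $\omega_1$ a closed form on $M$. The equations for $\Omega_0$ say that $Y_i^{(k)}=x_i^{(k)}-\sum_lF_i^{(k,l)}\partial/\partial c_l$ for some functions $F_i^{(k,l)}$. The remaining equations become
$$
\omega_1x_i^{(k)}=dh_{i+1}^{(k)}+\sum_lF_i^{(k,l)}dh_1^{(l)},\qquad h^{(k)}_{n_k+1}=0 .\tag{3.2}
$$
So a representation is the same as a closed form $\omega_1$ satisfying (3.2).

This also covers the integrable chains of [6, Section 4], whose one-forms $\beta_\alpha$ satisfy only $\Pi_0\beta_\alpha=\Pi_0dH_\alpha$. There $Y_\alpha-\Pi_0dH_\alpha$ is a combination of the $Y_0^{(l)}$. Pulling the chain back to a symplectic leaf of $\Pi_0$ therefore gives (3.2), whether or not the forms are d-compatible.

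As in [6], we consider the Poisson tensors dual to $\Omega_0$ whose Casimirs satisfy $Y_0^{(k)}(H_0^{(l)})=\delta_{kl}$. These Casimirs are $c_k-g_k$, where $g:M\to\mathbb R^r$ is arbitrary, and we denote the tensor by $\Pi_0^g$. On each of its leaves $\Omega_1$ restricts to
$$
\omega_1^g=\omega_1+\sum_kdh_1^{(k)}\wedge dg_k .
$$
Thus d-compatibility with respect to $\Pi_0^g$ means that $\pi_1^g=\pi_0\omega_1^g\pi_0$ is Poisson. We put $N^g=\pi_0\omega_1^g$.

By (3.2), $\omega_1$ vanishes on the tori. On $B\times\mathbb R^n$ it therefore has a primitive of the form $-\sum z_\alpha dh_\alpha$, so that
$$
\omega_1=\sum_{\alpha\in A}dh_\alpha\wedge dz_\alpha,\qquad \omega_1x_\beta=\sum_\alpha G_{\alpha\beta}dh_\alpha,\qquad G_{\alpha\beta}=\frac{\partial z_\alpha}{\partial y_\beta}.\tag{3.3}
$$
Condition (3.2) says that $G$ is of *companion type*, by which we mean that $(Gv)_\alpha=v_{\alpha^-}$ for all $v$ and all $\alpha\in A'$. Equivalently,
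$$
z_\alpha=y_{\alpha^-}+\zeta_\alpha(h),\qquad\alpha\in A'.\tag{3.4}
$$
The other entries of $G$ are the $F_i^{(k,l)}$.

The matrix $G$ represents $N=\pi_0\omega_1$ on the tangent spaces of the tori. The eigenvalues of $N$ are those of $G$, doubled. Passing to $\omega_1^g$ only adds $g_k$ to $z_1^{(k)}$. Hence the *mean matrix* $\bar G$, the average of $G$ over $T$ with respect to $dy$, is of companion type and does not depend on $g$.

**Lemma 4.**

(i) Given a representation, every action $I$ is Hankel. There is a function $J(h)$ with $J(0)=0$, depending additively on $I$, such that
$$
z(h,y+\nabla I)=z(h,y)+\nabla J,\qquad\nabla J(0)=\bar G\,\nabla I(0),\tag{3.5}
$$
$$
\partial_\alpha J=\partial_{\alpha^-}I,\qquad\alpha\in A'.\tag{3.6}
$$

(ii) If all actions are Hankel, there is a representation with $\zeta=0$ whose mean matrix is any prescribed matrix of companion type. It is analytic if the system is.

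**Proof.** (i) The form $\omega_1$ is invariant under deck transformations. So the one-form $\sum\big(z_\alpha(h,y+\nabla I)-z_\alpha(h,y)\big)dh_\alpha$ is closed, and equals $dJ(h)$. Now (3.4) gives (3.6), and cross-differentiation gives (2.6). On $T$ the closed form $dz_\alpha$ is cohomologous to its average $\sum\bar G_{\alpha\beta}dy_\beta$. Comparing periods gives the second formula in (3.5).

(ii) Take a basis $I_1,\dots,I_n$ of actions and write $y=\sum\theta_a\nabla I_a$, so that the $\theta_a$ are angles. By (2.6) and the Poincaré lemma with parameters $h_1^{(k)}$, there are $J_a$ satisfying (3.6). Put $z=\sum\theta_a\nabla J_a$. Then $\omega_1=\sum dJ_a\wedge d\theta_a$ is defined on $M$, and (3.4) holds with $\zeta=0$. Adding linear functions of the $h_1^{(k)}$ to the $J_a$ changes the rows $(k,1)$ of $\bar G$ arbitrarily. $\square$

For $\alpha,\beta,\gamma\in A'$ define
$$
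\sigma_{\alpha\beta}=\partial_\alpha\zeta_\beta-\partial_\beta\zeta_\alpha,\qquad
K_{\alpha\beta\gamma}=\partial_{\alpha^-}\sigma_{\beta\gamma}+\partial_{\beta^-}\sigma_{\gamma\alpha}+\partial_{\gamma^-}\sigma_{\alpha\beta}.\tag{3.7}
$$
The meaning of $K$ follows from a standard solvability result. Equations of the same kind occur in [11].

**Lemma 5.** Let $\sigma_{\alpha\beta}=-\sigma_{\beta\alpha}$, $\alpha,\beta\in A'$, be smooth (analytic) germs of functions of $h$. Suppose that the cyclic sums of $\partial_\alpha\sigma_{\beta\gamma}$ and of $\partial_{\alpha^-}\sigma_{\beta\gamma}$ vanish. Then $\sigma_{\alpha\beta}=D_{\alpha\beta}V$ for a smooth (analytic) germ $V$.

**Proof.** Let $m=n-r\ge2$, since otherwise there is nothing to prove. The symbols of the $D_{\alpha\beta}$ are the maximal minors of the $2\times m$ matrix with columns $(\eta_\alpha,\eta_{\alpha^-})$, $\eta\in\mathbb C^n$. They vanish exactly when $s\eta_\alpha=t\eta_{\alpha^-}$ for all $\alpha\in A'$ and some $(s:t)\in\mathbb{CP}^1$. For fixed $(s:t)$ these are $m$ independent equations. So the ideal of minors has the maximal possible codimension $m-1$.

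Its Eagon–Northcott complex is therefore exact [14, Theorem A2.10]. In particular, the relations among the minors are generated by the two families of cyclic relations in the statement.

By the Ehrenpreis–Malgrange theorem [15], a linear system with constant coefficients on a convex open set is solvable whenever its right-hand side satisfies all such relations. This holds for smooth and for holomorphic functions. In the analytic case we solve on a polydisc and take the real part. $\square$

**Theorem 6.**

(i) $K$ depends neither on the Lagrangian section nor on $g$. If some $\pi_1^g$ is Poisson, then $K=0$.

(ii) If $K=0$, the section and the functions $z_\alpha$ can be chosen so that $\zeta=0$. The choice is analytic for analytic data.

(iii) Near a point, $\Omega_0$ and $\Omega_1$ are d-compatible with respect to some dual Poisson tensor if and only if $K=0$ there. This always holds when $n-r\le2$.

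**Proof.** (i) Let $\{\,,\}_1$ be the bracket of the bivector $\pi_1^g$. For $\alpha,\beta\in A'$ and any function $f(h)$, formulas (3.3) and (3.4) give
$$
\{y_\alpha,y_\beta\}_1=\sigma_{\alpha\beta},\qquad\{y_\alpha,f\}_1=\partial_{\alpha^-}f .
$$
So $K_{\alpha\beta\gamma}$ is the cyclic sum of $\{y_\alpha,\{y_\beta,y_\gamma\}_1\}_1$, for every $g$. A change of section replaces $y$ by $y+\nabla V$ and $\sigma_{\alpha\beta}$ by $\sigma_{\alpha\beta}-D_{\alpha\beta}V$. This leaves $K$ unchanged.

(ii) By Lemma 5, a change of section gives $\sigma=0$. Then $\zeta_\alpha=\partial_\alpha U$ for $\alpha\in A'$ and some $U(h)$, and we replace $z$ by $z-\nabla U$.

(iii) A leaf of any dual tensor is locally a graph $c=g$, so necessity follows from (i). If $K=0$, apply (ii) and put $y_0^{(k)}=c_k+z_1^{(k)}$. Then
$$
\Omega_0=\sum_{\alpha\in A}dh_\alpha\wedge dy_\alpha,\qquad\Omega_1=\sum_{\alpha\in A}dh_\alpha\wedge dy_{\alpha^-}.
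$$
These forms are d-compatible with respect to the constant tensor $\sum_{\alpha\in A}\partial_{y_\alpha}\wedge\partial_{h_\alpha}$. If $n-r\le2$, the skew tensor $K$ has no components. $\square$

## 4 Integral representation of the actions

We want to write each action as a period of $f(q,h(\lambda(q)))\,dq$. We first choose the part of $f$ that is linear in $h$. For $\lambda\in\mathbb R$ and $\varphi\in\mathbb R^r$ put
$$
v(\lambda,\varphi)=\big(\lambda^{|\alpha|}\varphi^{k(\alpha)}\big)_{\alpha\in A}\in\mathbb R^n .
$$
Integrals without limits are taken over $S^1$.

**Lemma 7.** Let $\bar G$ be a matrix of companion type with distinct real eigenvalues $e_1,\dots,e_n$, and let $\Lambda\subset\mathbb R^n$ be a lattice. Define $\lambda_a$ by (2.5), with $\epsilon>0$ small enough. Then there are trigonometric polynomials $\varphi_a:S^1\to\mathbb R^r$ such that the vectors $S_a(q)=v(\lambda_a(q),\varphi_a(q))$ have the following properties.

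(a) $S_1(q_1),\dots,S_n(q_n)$ are independent for all $q_1,\dots,q_n$.

(b) The vectors $w_a=\int S_a\,dq$ form a basis of a lattice containing $\Lambda$.

(c) $\int\lambda_aS_a\,dq=\bar Gw_a$.

**Proof.** Let $E\cong\mathbb R^r$ be the space of vectors whose $A'$-components vanish. A vector $w$ satisfies $(\bar G-\lambda)w\in E$ exactly when $w=v(\lambda,\varphi)$ for some $\varphi$. So the eigenvectors of $\bar G$ have the form $v_a=v(e_a,\phi_a)$, and
$$
R(\lambda,\varphi)=(\bar G-\lambda)\,v(\lambda,\varphi)
$$
takes values in $E$.

The map $R$ vanishes at $(e_a,\phi_a)$ and is a submersion there. Indeed, the linear map $R(e_a,\cdot)$ has a one-dimensional kernel, so its image is a hyperplane of $E$. This hyperplane lies in $\operatorname{im}(\bar G-e_a)$. The vector $\partial_\lambda R=-v_a+(\bar G-e_a)\partial_\lambda v$ does not lie in that image, because $e_a$ is simple.

Choose $\epsilon$ and open convex cones $U_a\ni\phi_a$ so small that $v(t_1,u_1),\dots,v(t_n,u_n)$ are independent whenever $|t_a-e_a|\le\epsilon$ and $u_a\in U_a$. Then (a) holds if each $\varphi_a$ takes values in $U_a$.

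The integrals $\int R(\lambda_a,\varphi)\,dq$, taken over all $U_a$-valued trigonometric polynomials $\varphi$, form a convex cone in $E$. Take for $\varphi$ a constant vector times a strictly positive approximate identity. This shows that the closure of the cone contains all values of $R$ near $(e_a,\phi_a)$, hence a neighbourhood of $0$. The cone is thus dense and convex, so it equals $E$. In particular some $\varphi_a$ gives the value $0$, which is (c).

Prescribing $\int S_a\,dq=w$ and $\int\lambda_aS_a\,dq=\bar Gw$ amounts to prescribing the moments $\int\lambda_a^j\varphi_a^k\,dq$ for $0\le j\le n_k$. Any small change of these moments is achieved by adding to $\varphi_a$ a small polynomial in $\lambda_a$. So we can keep (a) and (c) and arrange that $w_a\in\mathbb Q\Lambda$.

By multilinearity, $\det(w_1,\dots,w_n)$ is the integral of $\det(S_1(q_1),\dots,S_n(q_n))$, which has constant sign. So the $w_a$ are independent. Dividing all $\varphi_a$ by a suitable positive integer gives (b). $\square$

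Now fix $\lambda(q)=e+\epsilon\cos2\pi q$ and a trigonometric polynomial $\varphi^0:S^1\to\mathbb R^r$. Put $b_j=\exp(-j^2)$ and $\ell_j=(j!)^3$. Let $\mathbf e_j$ be the standard basis of $\mathbb R^r$, indexed modulo $r$. For $j_0\ge2$ with $\ell_{j_0-1}\ge\deg\varphi^0$, define
$$
\varphi(q)=\varphi^0(q)+\sum_{j\ge j_0}b_j\cos(2\pi\ell_jq)\,\mathbf e_j .\tag{4.1}
$$
This function is smooth, since $\sum b_j\ell_j^m<\infty$ for every $m$. For large $j_0$ the added series is uniformly small and orthogonal to $1,\lambda,\dots,\lambda^n$. So this modification, applied to the $\varphi_a$ of Lemma 7, preserves (a), (b) and (c).

Let $\mathcal P_d$ be the space of real polynomials of degree at most $d$ on $\mathbb R\times\mathbb R^r$.

**Lemma 8.** For the curve (4.1) there are constants $C,C_0,C_1,\dots$ with the following property. Let $d\ge1$, and let $L$ be a linear functional on $\mathcal P_d$ with $|L|\le1$ on monomials. Then there is $\rho\in C^\infty(S^1)$ such that
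$$
L(P)=\int P(\lambda(q),\varphi(q))\,\rho(q)\,dq\quad(P\in\mathcal P_d),\qquad|\rho^{(m)}|\le C_mC^d\quad(m\ge0).
$$

It is essential that $C$ does not depend on $m$.

**Proof.** *Step 1: an inequality on the circle.* Let $\Gamma\subset S^1$ be a closed arc of length $\delta<1$, let $\ell$ be a positive integer, and let $Q$ be a trigonometric polynomial of degree at most $D$. Then
$$
\max|Q|\le(2/\delta)^{2D/\ell}\max_{\ell q\in\Gamma}|Q(q)| .\tag{4.2}
$$
To see this, put $w=\exp(2\pi iq)$. The arc $\Gamma$ has capacity $\sin(\pi\delta/2)\ge\delta$, so its Green function $g_\Gamma$ with pole at infinity is at most $\log(2/\delta)$ on the unit circle. The set $\{w^\ell\in\Gamma\}$ has Green function $g_\Gamma(w^\ell)/\ell$. By the Bernstein–Walsh lemma, a polynomial of degree $2D$ is bounded by $\exp(2Dg)$ times its maximum on a compact set with Green function $g$. Applying this to $w^DQ$ gives (4.2). For these facts see [16, Chapter 5].

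*Step 2: a bound for the coefficients.* Let $\varphi_{<j}$ be (4.1) with the terms of index at least $j$ omitted. For $P\in\mathcal P_d$ and $j\ge j_0$ put
$$
P_j(q,s)=P\Big(\lambda(q),\ \varphi_{<j}(q)+\sum_{i=j}^{j+r-1}s_ib_i\mathbf e_i\Big),\qquad P_\infty(q)=P(\lambda(q),\varphi(q)).
$$
Let $\|P\|_j$ be the maximum of $|P_j|$ on $S^1\times[-1,1]^r$, and let $\|P\|=\max|P_\infty|$. Then $\|P\|_j\to\|P\|$.

Fix $s\in[-1,1]^r$. In the variable $q$, the function $P_j$ is a trigonometric polynomial of degree at most $d\ell_{j-1}$. The inequality $|s_j-\cos2\pi\theta|\le b_{j+r}/b_j$ holds on an arc of length $\delta_j=b_{j+r}/(\pi b_j)$. If $\ell_jq$ lies in this arc, then
$$
\varphi_{<j}(q)+s_jb_j\mathbf e_j=\varphi_{<j+1}(q)+s_{j+r}b_{j+r}\mathbf e_{j+r}
$$
for some $s_{j+r}\in[-1,1]$, and so $|P_j(q,s)|\le\|P\|_{j+1}$. By (4.2),
$$
\|P\|_j\le\exp(d\eta_j)\|P\|_{j+1},\qquad\eta_j=2j^{-3}\log(2/\delta_j)=O(j^{-2}).
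$$
Consequently
$$
\|P\|_j\le\exp(d\tau_j)\|P\|,\qquad\tau_j=\sum_{i\ge j}\eta_i\to0 .\tag{4.3}
$$

The norm $\|P\|_{j_0}$ is the maximum of $|P|$ on a set containing a cube of $\mathbb R^{1+r}$. The sum of the moduli of the coefficients of $P$ is at most $\mathrm{const}^d$ times its maximum on a fixed cube. Hence $|L(P)|\le c^d\|P\|$ for a constant $c$.

*Step 3: a bound for the derivative.* We have $P_\infty(q)=P_j(q,s(q))$, where $s(q)$ is smooth and
$$
|s_i(q)|\le\sum_{l\ge0}b_{i+lr}/b_i\le\cosh\kappa_j
$$
for some $\kappa_j\to0$. Chebyshev's inequality on lines through $s=0$ gives $|P_j|\le\exp(d\kappa_j)\|P\|_j$ on this enlarged cube. Bernstein's inequality in $q$, Markov's inequality in $s$, and (4.3) now give
$$
|P_\infty'|\le c_j\,d^2\exp\big(d(\tau_j+\kappa_j)\big)\|P\| ,
$$
with $c_j$ independent of $d$. Since $j$ is arbitrary, there are numbers $M_d\ge1$ such that $|P'_\infty|\le M_d\|P\|$ on $\mathcal P_d$ and $M_d^{1/d}\to1$.

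*Step 4: the density.* Let $\chi\ge0$ be an even mollifier of integral one, supported in $|q|\le1/(2M_d)$, with $|\chi^{(m)}|\le c'_mM_d^{m+1}$. By Step 3, $|P_\infty-\chi*P_\infty|\le\|P\|/2$. Therefore
$$
|L(P)|\le2c^d\max|\chi*P_\infty| .
$$
By the Hahn–Banach theorem, $L(P)=\int\chi*P_\infty\,d\mu$ for a measure $\mu$ of total variation at most $2c^d$. Take $\rho=\chi*\mu$. For each fixed $m$ we have $M_d^{m+1}=O(2^d)$, so the lemma holds with $C=2c$. $\square$

**Lemma 9.** Let $I,J$ be analytic germs at $h=0$ which are $O(|h|^2)$ and satisfy (3.6). Then there is a function $f(q,u)=O(|u|^2)$, defined near $S^1\times\{0\}$ in $S^1\times\mathbb R^r$, such that
$$
I(h)=\int f\big(q,h(\lambda(q))\big)\,dq,\qquad J(h)=\int\lambda(q)f\big(q,h(\lambda(q))\big)\,dq .\tag{4.4}
$$
It can be chosen in either of two ways:

(A) $f$ is analytic;

(B) $f(q,u)=\rho(q,\varphi(q)\cdot u)$, where $\rho$ is smooth and $\varphi$ is any given curve (4.1).

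**Proof.** By (3.6), both $I$ and $J$ are Hankel. Consider a derivative $\partial_{\alpha_1}\cdots\partial_{\alpha_l}$. Let $s_k$ be the number of its indices belonging to the $k$-th chain, and put $j=\sum|\alpha_i|$. Then $0\le j\le d_s$, where $d_s=\sum s_k(n_k-1)$, and $d_s+1\le nl$.

Equations (2.6) allow us to raise one $|\alpha_i|$ by one and lower another by one. Such moves connect any two derivatives with the same $s$ and $j$. Together with (3.6), this shows that there are numbers $m_{s,j}$, $0\le j\le d_s+1$, such that
$$
\partial_{\alpha_1}\cdots\partial_{\alpha_l}I(0)=m_{s,j},\qquad\partial_{\alpha_1}\cdots\partial_{\alpha_l}J(0)=m_{s,j+1}.
$$
The Cauchy estimates give $|m_{s,j}|\le l!\,c^{\,l}$, where $l=|s|$.

In both cases $f$ will be a power series in $u$ that converges uniformly in $q$. The integrals in (4.4) are then analytic in $h$, and it is enough to achieve
$$
\int\lambda^j\,\partial_u^sf(q,0)\,dq=m_{s,j},\qquad0\le j\le d_s+1 .\tag{4.5}
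$$

(A) Define a functional on polynomials in $\lambda$ of degree at most $d_s+1$ by $L_s(\lambda^j)=m_{s,j}$. Let $t_j$ be the rescaled Chebyshev polynomial with $t_j(\lambda(q))=\cos2\pi jq$. Put
$$
f_s(q)=L_s(1)+2\sum_{j=1}^{d_s+1}L_s(t_j)\cos2\pi jq,\qquad f=\sum_{|s|\ge2}f_s(q)\frac{u^s}{s!}.
$$
Orthogonality of the cosines gives (4.5). The coefficients of $t_j$ grow at most exponentially in $j$, and $l!/s!\le r^l$. Hence $|f_s|/s!\le\mathrm{const}^{|s|}$ on the strip $|\operatorname{Im}q|\le1$, and $f$ is analytic for small $u$.

(B) For $l\ge2$ define a functional on $\mathcal P_{(n+1)l}$ as follows. It sends $\lambda^j\varphi^s$ to $m_{s,j}/l!$ if $|s|=l$ and $j\le d_s+1$, and it sends all other monomials to zero. By Lemma 8 it has a density $\rho_l$ with
$$
|\rho_l^{(m)}|\le C_m\,(cC^{n+1})^l .
$$
The series $\rho(q,t)=\sum_{l\ge2}\rho_l(q)t^l$ therefore converges with all its derivatives for $|t|<(cC^{n+1})^{-1}$. Since $\partial_u^sf(q,0)=l!\,\rho_l\,\varphi^s$, condition (4.5) holds. $\square$

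## 5 D-compatibility and separation variables

**Theorem 10.** For an analytic bi-inverse-Hamiltonian representation of an analytic system, the following conditions near $T$ are equivalent.

(i) The pair $(\Omega_0,\Omega_1)$ is d-compatible with respect to some $\Pi_0^g$ for which $N^g$ has $n$ distinct real eigenvalues at every point.

(ii) $K=0$, and $\bar G$ has $n$ distinct real eigenvalues.

(iii) There are a function $g$ and a canonical map $(q,p):M\to T^*(S^1)^n$, which finitely covers a neighbourhood of the zero section, such that
$$
\Omega_1=\sum_a\lambda_a\,dp_a\wedge dq_a+\sum_kdh_1^{(k)}\wedge d(c_k-g_k),\tag{5.1}
$$
$$
\sum_k\varphi_a^k(q_a)\,h^{(k)}(\lambda_a)=\psi_a(q_a,p_a).\tag{5.2}
$$
Here the $\lambda_a$ have the form (2.5) with disjoint ranges, and the Stäckel matrix is invertible.

The objects in (iii) are smooth. They can be chosen analytic if (5.2) is replaced by relations $p_a=f_a(q_a,h(\lambda_a))$. For $r=1$ the latter are again Stäckel relations.

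**Proof.** (iii)⇒(i). By (5.1), $\pi_1^g=\sum\lambda_a\partial_{q_a}\wedge\partial_{p_a}$. This tensor is Poisson, and the eigenvalues of $N^g$ are the $\lambda_a$.

(i)⇒(ii). Theorem 6 gives $K=0$. Replace $\omega_1$ by $\omega_1^g$. The restriction of $N$ to $T$ is a Nijenhuis operator with simple eigenvalues $\lambda_1<\dots<\lambda_n$. By the Haantjes theorem (see [17]), $T$ has local coordinates $s_a$ in which $N=\operatorname{diag}(\lambda_a(s_a))$.

The forms $N^*dy_\alpha=dz_\alpha$ are closed on $T$, so $\partial^2y_\alpha/\partial s_a\partial s_b=0$ for $a\neq b$. Hence the length of $\partial/\partial s_a$ in the metric $\sum dy_\alpha^2$ depends on $s_a$ only, and the unit eigenvector fields commute.

On the universal cover of $T$ these fields are globally defined and complete. They generate a transitive action of $\mathbb R^n$, along which $\lambda_a$ depends only on the $a$-th time. The times can be chosen independently, so every value of $\lambda_a$ is smaller than every value of $\lambda_{a+1}$. Thus there are numbers $t_0<\dots<t_n$ such that $\det(t_a-G)$ has sign $(-1)^{n-a}$ on all of $T$.

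Up to a constant factor, the average of $\det(t-G)$ is the integral over $T$ of $\bigwedge_\alpha(t\,dy_\alpha-dz_\alpha)$. This integral depends only on the cohomology classes of the factors, so the average equals $\det(t-\bar G)$. This polynomial therefore changes sign $n$ times.

(ii)⇒(iii). By Theorem 6 we may assume that $\zeta=0$. Apply Lemma 7 to $\bar G$ and the period lattice $\Lambda$, with $\epsilon$ so small that the ranges of the $\lambda_a$ are disjoint. We treat two cases together. In case (A) we keep the trigonometric polynomials $\varphi_a$. In case (B) we modify them as in (4.1).

By property (b), there are rational combinations $I_a$ of actions with $\nabla I_a(0)=w_a$, and every action is an integer combination of the $I_a$. Let $J_a$ be the corresponding combinations of the functions from Lemma 4.

By (3.5) and property (c), the linear parts of $I_a$ and $J_a$ are given by (4.4) with $\lambda=\lambda_a$ and $f=\varphi_a(q)\cdot u$. Apply Lemma 9 to the remainders. We obtain functions
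$$
f_a(q,u)=\varphi_a(q)\cdot u+O(|u|^2)
$$
which represent $(I_a,J_a)$ by (4.4). On $B\times\mathbb R^n$ put
$$
W=\sum_a\int_0^{q_a}f_a\big(t,h(\lambda_a(t))\big)dt,\qquad
\tilde W=\sum_a\int_0^{q_a}\lambda_a(t)f_a\big(t,h(\lambda_a(t))\big)dt .\tag{5.3}
$$

Consider the map $(h,q)\mapsto(h,y)$ with $y=\nabla_hW$. At $h=0$ we have $\partial y/\partial q_a=S_a(q_a)$. By property (a), the map is a local diffeomorphism for small $B$. Increasing $q_a$ by one increases $y$ by $\nabla I_a$. So for each $h$ the map is the lift of a covering between two tori, and hence it is a diffeomorphism of $B\times\mathbb R^n$.

In the coordinates $(h,q)$, the deck transformations of $M$ form a subgroup of finite index in the integer translations of $q$. So $q_a$ modulo $1$ and
$$
p_a=f_a\big(q_a,h(\lambda_a)\big)\tag{5.4}
$$
are single-valued on $M$. On $T$ we have $p=0$, and $\partial p/\partial h$ is the invertible matrix with rows $S_a$. Thus $(q,p)$ finitely covers a neighbourhood of the zero section.

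Put $\tilde z=\nabla_h\tilde W$. Applying $d$ to the identities
$$
dW=\sum p_adq_a+\sum y_\alpha dh_\alpha,\qquad d\tilde W=\sum\lambda_ap_adq_a+\sum\tilde z_\alpha dh_\alpha
$$
gives
$$
\sum dp_a\wedge dq_a=\omega_0,\qquad\sum\lambda_adp_a\wedge dq_a=\sum dh_\alpha\wedge d\tilde z_\alpha .
$$

For $\alpha\in A'$, formula (5.3) gives $\tilde z_\alpha=y_{\alpha^-}=z_\alpha$. Moreover, $\tilde z$ and $z$ have the same increments $\nabla J$ under deck transformations. Hence $g_k=\tilde z_1^{(k)}-z_1^{(k)}$ is a function on $M$, and $\omega_1^g=\sum\lambda_adp_a\wedge dq_a$. This is (5.1).

In case (B), relation (5.4) reads $p_a=t+\rho_a(q_a,t)$, with $t=\varphi_a(q_a)\cdot h(\lambda_a)$ and $\rho_a=O(t^2)$. Solving for $t$ gives (5.2). In case (A) all objects are analytic. If $r=1$, then $\varphi_a$ does not vanish, and (5.4) can be solved for $h(\lambda_a)$. $\square$

Formula (5.1) is the form that is attached to a Stäckel system in [6, Section 6]. So that construction yields every analytic chain satisfying (ii).

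## 6 Reduction of Gel'fand–Zakharevich pencils

Consider a GZ system and a compact component $T$ of a level set of $H$, which we take to be $H=0$. In this section $\partial_\alpha=\partial/\partial H_\alpha$ and
$$
H^{(k)}(\lambda)=\sum_{i=0}^{n_k}H_i^{(k)}\lambda^{n_k-i}.
$$
The variables $H_\alpha$ correspond to the type $\hat\nu=(n_1+1,\dots,n_r+1)$, with $(\hat A,A)$ in place of $(A,A')$. So Lemmas 5 and 9 apply to them.

The local flatness of GZ pencils is known [2, 10, 11]. We need it together with a description of the periods.

**Lemma 11.** On the universal cover of a neighbourhood of $T$ there are coordinates $(H,y)$, analytic if the data are, such that
$$
\Pi_0=\sum_{\alpha\in A}\partial_{y_\alpha}\wedge\partial_{H_\alpha},\qquad\Pi_1=\sum_{\alpha\in A}\partial_{y_\alpha}\wedge\partial_{H_{\alpha^-}}.\tag{6.1}
$$
The deck transformations are $y_\alpha\mapsto y_\alpha+\partial_\alpha\hat I(H)$, where $\hat I$ is Hankel of type $\hat\nu$.

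**Proof.** By the Lenard relations (2.2), the $H_\alpha$ commute in both brackets. The fields $\Pi_0dH_\alpha$, $\alpha\in A$, are independent, commute, and preserve both tensors. Their flows, started on a section, give coordinates $y_\alpha$ with
$$
\{y_\alpha,f(H)\}_0=\partial_\alpha f,\qquad\{y_\alpha,f(H)\}_1=\partial_{\alpha^-}f .
$$
The mutual brackets of the $y_\alpha$ depend on $H$ only.

By the Jacobi identity for $\Pi_0$ and the Poincaré lemma, a change of section gives $\{y_\alpha,y_\beta\}_0=0$. Put $\sigma_{\alpha\beta}=\{y_\alpha,y_\beta\}_1$. The Jacobi identity for $\Pi_1+t\Pi_0$ says that the cyclic sum of $(\partial_{\alpha^-}+t\partial_\alpha)\sigma_{\beta\gamma}$ vanishes for all $t$. By Lemma 5, $\sigma_{\alpha\beta}=D_{\alpha\beta}V$. Replacing $y_\alpha$ by $y_\alpha+\partial_\alpha V$ gives (6.1).

A shift $y\mapsto y+w(H)$ preserves (6.1) exactly when $\partial_\alpha w_\beta=\partial_\beta w_\alpha$ and $\partial_{\alpha^-}w_\beta=\partial_{\beta^-}w_\alpha$ for all $\alpha,\beta\in A$. This means that $w_\alpha=\partial_\alpha\hat I$ with $\hat I$ Hankel. $\square$

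**Theorem 12.** Let the GZ system be analytic. Near $T$ there are angles $q_a$ and functions $p_a$ which, together with $c_k=H_0^{(k)}$, are local coordinates at every point and satisfy
$$
\{q_a,p_b\}_0=\delta_{ab},\qquad\{q_a,p_b\}_1=\lambda_a\delta_{ab},\qquad\{q_a,q_b\}_i=\{p_a,p_b\}_i=0\quad(i=0,1),\tag{6.2}
$$
$$
\sum_k\varphi_a^k(q_a)H^{(k)}(\lambda_a)=\psi_a(q_a,p_a).\tag{6.3}
$$
Here the $\lambda_a$ have the form (2.5) with disjoint ranges.

In particular, the pencil projects along the fields $\partial/\partial c_k$ onto the symplectic leaves of $\Pi_0$, and $(\Pi_0,\Pi_1)$ is d-compatible with respect to $\Omega_0=\sum dp_a\wedge dq_a$. The coordinates can be chosen analytic if (6.3) is replaced by $p_a=f_a(q_a,H(\lambda_a))$.

**Proof.** Take a block diagonal matrix formed of companion blocks of sizes $n_k$, with $n$ distinct positive eigenvalues. Apply Lemma 7 to it and to the period lattice of $T$, with $\epsilon$ so small that the $\lambda_a$ are positive and have disjoint ranges. As before, modify the $\varphi_a$ by (4.1) in case (B).

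Let $\hat I_a$ be rational combinations of the functions of Lemma 11 such that $(\partial_\alpha\hat I_a(0))_{\alpha\in A}=w_a$. Subtract from $\hat I_a$ its Taylor polynomial of degree one. The remainder is Hankel, so by the Poincaré lemma it has a partner $J=O(|H|^2)$ as in (3.6). Lemma 9 for the type $\hat\nu$ then gives functions $f_a=\varphi_a\cdot u+O(|u|^2)$ with
$$
\partial_\alpha\int f_a\big(q,H(\lambda_a(q))\big)\,dq=\partial_\alpha\hat I_a,\qquad\alpha\in A .
$$

Define $W(H,q)$ as in (5.3), and put $y_\alpha=\partial_\alpha W$ for $\alpha\in A$ and $p_a=f_a(q_a,H(\lambda_a))$. The argument of Theorem 10 applies with $c$ as a parameter. It shows that $(q,p,c)$ are single-valued local coordinates, that $(q,p)$ are canonical for $\Pi_0$, and that (6.3) holds in case (B).

For the second bracket, put
$$
W'=\sum_a\int_0^{q_a}\lambda_a(t)^{-1}f_a\big(t,H(\lambda_a(t))\big)\,dt .
$$
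Then $\partial_{\alpha^-}W'=y_\alpha$. On a symplectic leaf of $\Pi_1$ the functions $H_{n_k}^{(k)}$ are constant, so there
$$
dW'=\sum_a(p_a/\lambda_a)\,dq_a+\sum_{\alpha\in A}y_\alpha\,dH_{\alpha^-}.
$$
By (6.1), the symplectic form of the leaf is
$$
\sum dH_{\alpha^-}\wedge dy_\alpha=\sum\lambda_a^{-1}dp_a\wedge dq_a .
$$
This proves (6.2). Finally, $\Omega_0\Pi_1\Omega_0=\sum\lambda_adp_a\wedge dq_a$ is closed. $\square$

## 7 Characterization of Stäckel systems

**Theorem 13.** Let $T$ be a Liouville torus of an analytic system, and let $\nu$ be any type. The following conditions near $T$ are equivalent.

(i) The system has a bi-inverse-Hamiltonian representation of type $\nu$.

(ii) It has a GZ extension of type $\nu$.

(iii) All its actions are Hankel of type $\nu$.

(iv) It has an analytic d-compatible bi-inverse-Hamiltonian representation of type $\nu$, whose recursion operator has $n$ distinct real eigenvalues at every point.

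(v) It is a Stäckel system of type $\nu$.

(vi) It is separable of type $\nu$.

**Proof.** (i)⇒(iii) is Lemma 4(i).

(iii)⇒(iv) and (iii)⇒(v). By Lemma 4(ii) there is an analytic representation with $K=0$ whose mean matrix consists of companion blocks with $n$ distinct real eigenvalues. Apply Theorem 10.

The implications (iv)⇒(i) and (v)⇒(vi) are trivial.

(vi)⇒(i). For Stäckel relations this is the construction of [6], and the control matrix argument of [3] gives the general case. The form $\omega_1=\sum\lambda_adp_a\wedge dq_a$ is closed. Differentiating (2.3) shows that $\sum_\alpha S_{a\alpha}dh_\alpha$ is a combination of $dq_a$ and $dp_a$. It is therefore an eigenvector of $\omega_1\pi_0$ with eigenvalue $\lambda_a$. Hence $\omega_1x_\beta=\sum_\alpha G_{\alpha\beta}dh_\alpha$, where
$$
\sum_\beta G_{\alpha\beta}S_{a\beta}=\lambda_aS_{a\alpha}.
$$
For $\alpha\in A'$ the right-hand side is $S_{a\alpha^-}$. Since $S$ is invertible, $G$ is of companion type, which is (3.2).

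(ii)⇒(iii). By Lemma 11, the actions are, up to constants, the restrictions of the functions $\hat I$ to the leaf $H_0^{(k)}=0$. The equations (2.6) for the type $\nu$ are among those satisfied by $\hat I$, and they contain no derivatives in the $H_0^{(k)}$.

(iii)⇒(ii). Take a basis of actions. By the Poincaré lemma and Lemma 9(A), each of them is a linear function plus an integral $\int f(q,h(\lambda))\,dq$. Replacing $h(\lambda)$ by $H(\lambda)$ extends it to a Hankel function $\hat I$ of type $\hat\nu$. The shifts $y_\alpha\mapsto y_\alpha+\partial_\alpha\hat I$ preserve (6.1). For small $H$ they form a lattice, and the quotient is a GZ extension. $\square$

For $\nu=(1,\dots,1)$ condition (iii) is empty. The relations (5.2) then give the following.

**Corollary 14.** Near any Liouville torus, the integrals $h_1,\dots,h_n$ of any analytic integrable system satisfy generalized Stäckel relations
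$$
\sum_{k=1}^nS_a^k(q_a)\,h_k=\psi_a(q_a,p_a),\qquad\det S\neq0,
$$
in smooth canonical variables $q_a\in S^1$, $p_a\in\mathbb R$ that are single-valued near the torus.

For $r\ge2$ our construction gives either analytic variables or affine relations. We do not know whether both can always be had at once.

## 8 Examples

In all the examples $r=1$, and we omit the upper index.

**Example 1.** Let $n=3$, and let a basis of actions be
$$
I_1=h_1,\qquad I_2=h_2,\qquad I_3=h_3+h_2^2+\kappa h_1h_3 .
$$
Condition (2.6) is $\partial_1\partial_3I=\partial_2^2I$. So these integrals have a bi-inverse-Hamiltonian representation of co-rank one near $T$ exactly when $\kappa=2$. The same holds for a GZ extension of co-rank one, and for relations $h_1\lambda_a^2+h_2\lambda_a+h_3=\psi_a$.

**Example 2.** Let $n=4$ and take any representation with $K=0$. Add the closed form $dh_4\wedge d(h_1h_3)$ to $\Omega_1$. The chain (2.1) remains valid with the same vector fields. The function $\zeta_4$ increases by $h_1h_3$, so now $K_{234}=1$. By Theorem 6, the new pair is not d-compatible even locally. Thus the bound $n-r\le2$ in that theorem cannot be raised.

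**Example 3.** Let $n=2$, $y\in\mathbb R^2/\mathbb Z^2$, and
$$
\omega_1=-(1+h_1)^2\,dh_1\wedge dy_2+dh_2\wedge dy_1 .
$$
Here $K=0$, so the pair is d-compatible near each point. The eigenvalues of $\bar G$ are $\pm i$. We show that no $\pi_1^g$ is Poisson near $T$, whatever its spectrum.

On the tori, $N^g$ is represented by
$$
\begin{pmatrix}g_{y_1}&g_{y_2}-(1+h_1)^2\\1&0\end{pmatrix}.
$$
On each torus $g$ has a critical point, where the eigenvalues are $\pm i(1+h_1)$. If a Nijenhuis operator on a closed connected manifold has a non-real eigenvalue at one point, then the same number is an eigenvalue at every point [17, Theorem 6.1].

So if $\pi_1^g$ were Poisson, we would have $\operatorname{tr}N^g=0$ and $\operatorname{tr}(N^g)^2=-4(1+h_1)^2$ on $M$. This contradicts the identity $2N^*d\operatorname{tr}N=d\operatorname{tr}N^2$, which holds for every Nijenhuis operator.

**Example 4.** Let $n=2$, with actions $I_1=\chi(h_1)$ and $I_2=h_2$. Here $\chi$ is smooth, $\chi(0)=0$, $\chi'>0$, and $\chi$ is not analytic at $0$. By Lemma 4(ii) there is a smooth representation of co-rank one with $K=0$ and with distinct real eigenvalues of $\bar G$. We show that the system is nevertheless not a Stäckel system of type $(2)$ near $T$.

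Suppose that $h_1\lambda_a+h_2=\psi_a$ for $a=1,2$. On $T$ we have $d\psi_a=\lambda_adh_1+dh_2\neq0$. So $\xi_a(T)$ is a regular closed curve, and we take a thin annulus $\Sigma_a$ around it. By Stokes' theorem, $\chi(h_1)$ is, up to a constant, an integer combination of the areas of the two sets
$$
\{\xi\in\Sigma_a:\ \psi_a(\xi)<h_1\lambda_a(\xi)+h_2\}.
$$

For each $m\ge1$ choose a smooth $\rho_m(h_2)$ of integral one, supported in a fixed small interval, with $|\rho_m^{(m-1)}|\le(Cm)^m$. A convolution of $m$ mollifiers of width proportional to $1/m$ will do. Integrating against $\rho_m$ leaves $\chi(h_1)$ unchanged and turns the areas into
$$
\int_{\Sigma_a}\Big(\int_{\psi_a-h_1\lambda_a}^\infty\rho_m(t)\,dt\Big)dp_a\,dq_a .
$$
The functions $\lambda_a$ are bounded. Differentiating $m$ times in $h_1$ therefore gives $|\chi^{(m)}|\le(C'm)^m$ on a fixed interval around $0$. Then $\chi$ is analytic, a contradiction. So Theorems 10 and 13 are false without analyticity.
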